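\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cK{\mathcal K}
\newcommand\cC{\mathcal C}
\newcommand\fa{\mathfrak a}
\newcommand\fn{\mathfrak n}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\rmi{\mathrm i}
\newcommand\rmd{\mathrm d}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}
\title{Only Hooke's law is integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n\geq3$ bodies of arbitrary masses in $\R^d$, $d\geq2$, which interact through an arbitrary smooth pair potential $U(r)$. We study first integrals that are polynomial in the momenta, of any degree and with any smooth coefficients. If $r^2U(r)$ is not a polynomial in $r^2$, then every such integral is a polynomial in the energy and the angular momentum. The same holds for differential operators commuting with the $n$-body Schr\"odinger operator. Moreover, the system with potential $\sum m_im_jU(r_{ij})$ is Liouville integrable with integrals of this class if and only if $U=a+br^2$. The proof joins conditions that come from the high-energy limit and from variational equations along straight lines with generic and with special impact parameters. The results apply, for example, to the Lennard-Jones, Morse and Yukawa potentials, to all power laws, and to the Coulomb Hamiltonians of atoms and molecules.
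\end{abstract}

\begin{quotation}
\noindent Two bodies form an integrable system whatever the central force between them. For three or more bodies, Bruns showed that Newtonian gravity has no algebraic conservation laws besides the classical ones. Here the force is left unknown, and we ask which forces give enough conservation laws polynomial in the momenta. In the plane and in every higher dimension, only the linear force does.
\end{quotation}

\section{Introduction}
\label{sec:intro}

The many-body problem with central forces is given by the Hamiltonian
\begin{equation}
\label{eq:ham}
H=T+V,\qquad T=\frac12\sum_{i=1}^n m_i|v_i|^2,\qquad
V=\sum_{i<j}g_{ij}\,U(|q_i-q_j|),
\end{equation}
where $q_i,v_i\in\R^d$, the masses $m_i$ are positive, the couplings $g_{ij}$ are real and non-zero, and $U\in C^\infty(0,\infty)$. The choice $g_{ij}=m_im_j$ covers gravitation and all systems of identical particles. We work in the barycentric frame. There the classical first integrals reduce to $H$ and the angular momentum $L=\sum m_i\,q_i\wedge v_i$.

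The system is integrable for $n=2$, and for all $n$ when $U=r^2$. On the line there are further integrable interactions, those of Calogero and Moser \cite{Moser,Calogero}. This raises two questions for $n\geq3$ and $d\geq2$. Is any non-linear force integrable? Can there be even one conservation law besides the classical ones? A negative answer to the second question is a standing assumption of statistical mechanics.

The known answers concern particular forces. For Newton's law, Bruns \cite{Bruns} excluded new algebraic integrals, and Painlev\'e \cite{Painleve} excluded integrals algebraic in the velocities; see \cite{JT1} for a modern proof of Bruns's theorem. Meromorphic non-integrability of Newtonian problems was obtained with monodromy and differential Galois groups in \cite{Tsygvintsev,MoralesSimon,BCS,MPC}. Similar methods were applied to the inverse-square potential \cite{JT2}, and to three bodies in the plane with forces given by negative integer powers of the distance \cite{MP}. In statistical mechanics, Gurevich and Suhov \cite{GS} described the additive integrals for a class of finite-range interactions, and Kozlov \cite{Kozlov} studied polynomial integrals of a gas of hard balls. We know of no earlier result for an arbitrary $U$. The difficulty is that an arbitrary smooth potential has no continuation to the complex domain, where most of these methods operate.

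The aim of this paper is to treat an arbitrary $U$, for integrals polynomial in the momenta. Our strategy has parallels with the work of Przybylska, Szumi\'nski and Maciejewski \cite{PSM} on a relativistic particle. They intersect three necessary conditions for integrability. The first comes from the leading term of a weight-homogeneous expansion. The second comes from the variational equation along a straight-line solution with a generic value of a parameter. The third comes from a special value of this parameter, at which two singular points merge. In our problem the leading term is free motion, and the parameter is the impact parameter of two bodies. The generic condition turns out to be so strong that a potential which escapes it must be an explicit algebraic function. The special values, at which the point of closest approach meets a singularity of this function, then finish the analysis.

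Some other ingredients are classical. The expansion in powers of the velocities and the use of complex collisions go back to Bruns and Painlev\'e. Our second-order residue is an instance of Poincar\'e's averaging. The passage from two-body invariance to the classical integrals is similar in spirit to the theory of collision invariants and to the Coleman--Mandula theorem \cite{CM}.

The paper is arranged as follows. Section~\ref{sec:examples} presents three potentials with additional integrals. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} contains applications, and Sections~\ref{sec:remarks} and \ref{sec:disc} discuss the scope of the theorems. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{Analysis of certain potentials}
\label{sec:examples}

From now on $n\geq3$, $d\geq2$ and $\nu=n-1$. We equip
$\cN=\{\xi\in\R^n:\sum m_i\xi_i=0\}$ with the scalar product $\xi\cdot\xi'=\sum m_i\xi_i\xi_i'$. Barycentric positions $q$ and velocities $v$ belong to the Euclidean space $E=\R^d\otimes\cN$, and $T=|v|^2/2$. The set $\cQ\subset E$ of configurations without collisions is connected.

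For $\xi\in\cN$ we write $q(\xi)=\sum m_i\xi_iq_i\in\R^d$. Every pair $a=ij$ defines a unit vector $\xi_a\in\cN$ by
\[
q(\xi_a)=\sqrt{\mu_a}\,(q_i-q_j),\qquad \mu_a=m_im_j/(m_i+m_j).
\]
These vectors are pairwise non-parallel, and $\xi_a\cdot\xi_b\neq0$ exactly when the pairs $a,b$ have a body in common. Their squares form a basis of $\Sym^2\cN$.

\subsection{The harmonic potential}
For $U=r^2$ and $g_{ij}=m_im_j$ we have $V=(\sum m_i)|q|^2$. This is an isotropic oscillator in $E$, which is integrable with quadratic integrals.

\subsection{The inverse-square potential}
For $U=r^{-2}$ the time derivative of $q\cdot v$ equals $2H$. This gives Jacobi's integral $2|q|^2H-(q\cdot v)^2$. Its part of highest degree in $v$ is
\[
J=|q|^2|v|^2-(q\cdot v)^2 .
\]

\subsection{The quartic potential}
Take three identical bodies and $U=r^4$. The lines spanned by the three vectors $\xi_a$ divide the plane $\cN$ into equal angles. As a function of the direction of $\xi$, the quantity $|q(\xi)|^4$ contains only harmonics of orders $0$, $2$ and $4$. The last two cancel in the sum over the pairs. So $V$ is invariant under rotations of $\cN$, and there is an additional integral linear in $v$.

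In all three examples $r^2U(r)$ is a polynomial in $r^2$. We shall see that this is necessary.

\section{Main results}
\label{sec:main}

We identify velocities with momenta by means of the metric of $E$, and put
\[
\{f,g\}=f_q\cdot g_v-f_v\cdot g_q,\qquad Df=\{f,T\}=v\cdot\partial_qf .
\]
A \emph{polynomial integral} is a polynomial $F$ in $v$, with coefficients in $C^\infty(\cQ)$, such that $\{F,H\}=0$. We call the system \emph{integrable} if it has $d\nu$ polynomial integrals in involution whose differentials are independent at some point.

Let $F$ have degree $N$ in $v$, and let $F_j$ be its homogeneous part of degree $N-2j$. We call $F_0$ the \emph{leading form}. Sorting $\{F,H\}=0$ by degrees, we obtain
\begin{align}
DF_0&=0,\label{eq:v0}\\
DF_1&=\{V,F_0\},\label{eq:v1}\\
DF_2&=\{V,F_1\}-\frac{\hbar^2}{24}\sum_{i,j,l}
\frac{\partial^3V}{\partial q^i\partial q^j\partial q^l}\,
\frac{\partial^3F_0}{\partial v^i\partial v^j\partial v^l},\label{eq:v2}
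\end{align}
with $\hbar=0$; the upper indices refer to orthonormal coordinates in $E$. By Moyal's formula, the same equations with $\hbar\neq0$ hold for the Weyl symbol of a differential operator commuting with $\widehat H=-\frac{\hbar^2}{2}\Delta_E+V$.

Equation \eqref{eq:v0} says that $F_0$ is an integral of free motion. By Lemma~\ref{lem:D} in the Appendix, $F_0$ is then a polynomial in $(q,v)$, of degree at most $N$ in $q$. Equations \eqref{eq:v1} and \eqref{eq:v2} are the variational equations for this integral along straight lines, of first and second order in the strength of the interaction.

For polynomial potentials we need the following case of a theorem of Morales-Ruiz and Ramis \cite{MR}; see also \cite[Theorem~2]{PSM}.

\begin{theorem}[Morales-Ruiz, Ramis]
\label{thm:MR}
Let $V$ be a homogeneous polynomial of even degree $k\geq4$, and let $\nabla V(q^*)=\gamma q^*\neq0$. If $|v|^2/2+V$ is Liouville integrable with meromorphic integrals, then every eigenvalue of $\gamma^{-1}V''(q^*)$ has one of the forms
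\[
p+\tfrac k2p(p-1),\qquad \frac{(kp+1)(kp+k-1)}{2k},\qquad
\frac{(12p+1)(12p+7)}{72},
\]
where $p\in\mathbb Z$, and the last form is allowed only for $k=4$.
\end{theorem}

Our results are the next two theorems.

\begin{theorem}
\label{thm:main}
Consider system \eqref{eq:ham} with $n\geq3$, $d\geq2$, positive masses, non-zero couplings and $U\in C^\infty(0,\infty)$.
\begin{enumerate}
\item[(a)] Assume that $r^2U(r)$ is not a polynomial in $r^2$. Then every polynomial integral is a polynomial in $H$ and the components of $L$. Likewise, every differential operator with smooth coefficients on $\cQ$ that commutes with $\widehat H$ is a polynomial in $\widehat H$ and the angular momentum operators.
\item[(b)] Assume that $U(r)-cr^{-2}$ is a polynomial in $r^2$ for some $c\neq0$. Then at most one functionally independent polynomial integral can be added to $H$ and $L$.
\end{enumerate}
In both cases the system is not integrable.
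\end{theorem}

\begin{theorem}
\label{thm:hooke}
Let $n\geq3$, $d\geq2$, $g_{ij}=m_im_j$ and $U\in C^\infty(0,\infty)$. System \eqref{eq:ham} is integrable if and only if $U=a+br^2$ with constant $a,b$.
\end{theorem}

\section{Proof}
\label{sec:proof}

We show that the leading form is invariant under two flows attached to each pair of bodies. Then we find all polynomials with these invariance properties.

\subsection{Straight lines and variational equations}

Fix a pair $a$. We split $q=(x,y)$ and $v=(u,\eta)$ orthogonally, with $x=q(\xi_a)$ and $u=v(\xi_a)$. We put
\[
s=|x|^2,\qquad \rho=x\cdot u,\qquad h=|u|^2,\qquad \beta=|x\wedge u|^2=hs-\rho^2 .
\]
The index $a$ is added to these symbols when several pairs occur. Along straight lines
\[
Ds=2\rho,\qquad D\rho=h,\qquad Dh=D\beta=0,
\]
and $\beta/h$ is the square of the impact parameter. We use the vector fields
\[
Y=u\cdot\partial_x,\qquad \delta=x\cdot\partial_u,\qquad
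Z=u\cdot\partial_u-x\cdot\partial_x,\qquad R=sY+\rho Z-h\delta .
\]
They satisfy $\{f,h\}=2Yf$ and $\{f,\beta\}=2Rf$. The field $Y$ advances the relative motion of the pair while everything else stays fixed. The field $R$ rotates $x$ and $u$ in the plane which they span.

Write $V=\sum_aW_a(s_a)$, where $W_a(s)=g_aU(\sqrt{s/\mu_a})$. Then \eqref{eq:v1} reads
\begin{equation}
\label{eq:sum}
DF_1=\sum_a\sigma_a,\qquad \sigma_a=2W_a'(s_a)\,\delta_aF_0 .
\end{equation}
In Lemma~\ref{lem:pair} and Propositions~\ref{prop:generic} and \ref{prop:special} we assume $N\geq4$. This loses nothing: we may replace $F$ by $H^2F$, or an operator by its product with $\widehat H^2$, and $R_aT=Y_aT=0$.

First we separate the pairs in \eqref{eq:sum}.

\begin{lemma}
\label{lem:pair}
There is a polynomial $G_a$ in $(y,u,\eta)$, with coefficients smooth in $x\neq0$, such that $\sigma_a-DG_a$ is a polynomial in $(q,v)$.
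\end{lemma}

\begin{proof}
We use the constant-coefficient operators $\Lambda$ and $\cC$ of Lemma~\ref{lem:D}, with $j=N-2$. Equation \eqref{eq:sum} gives $\sum_b\cC\sigma_b=0$.

Fix $e\in\R^d$. For $b\neq a$ choose $\zeta_b\in\cN$ with $\zeta_b\cdot\xi_b=0$ and $\zeta_b\cdot\xi_a=1$. Let $\partial_b$ be the derivative with respect to $q$ in the direction $e\otimes\zeta_b$. It kills $s_b$. Hence $\partial_b^{\,l}\,\cC\sigma_b=0$ for a large $l$ independent of $e$, and so
\[
\Bigl(\prod_{b\neq a}\partial_b^{\,l}\Bigr)\cC\sigma_a=0 .
\]
We have $\partial_b=e\cdot\partial_x+\partial_b'$, where $\partial'_b$ differentiates in $y$. On polynomials in $y$ of degree less than $l$, the operator $(e\cdot\partial_x)^l$ equals $(e\cdot\partial_x)^l-(-\partial'_b)^l$, which is divisible by $\partial_b$. Thus a fixed power of $e\cdot\partial_x$ kills $\cC\sigma_a$, for every $e$. It follows that $\cC\sigma_a$ is a polynomial. Therefore $\cC\sigma_a=\cC\pi$, where $\pi$ is a Taylor polynomial of $\sigma_a$ of high order.

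Take a small ball around a configuration in which only the pair $a$ collides. The function $\pi+\sum_{b\neq a}\sigma_b$ is smooth in this ball and is killed by $\cC$. So its image under $\Lambda$ equals $\nabla^{j+1}G'$, with $G'$ smooth in the ball. In the ball, for $x\neq0$, the function $G_a=F_1-G'$ satisfies
\[
\nabla^{j+1}G_a=\Lambda(\sigma_a-\pi).
\]
This solution continues along every path in $\{x\neq0\}$. It is single-valued, because every loop there can be deformed into the ball. The same equation shows that $G_a$ is a polynomial in $y$. Finally $\Lambda(\sigma_a-\pi-DG_a)=0$, so $\sigma_a-DG_a$ is a polynomial.
\end{proof}

\subsection{Generic impact parameter}

Let $\cP$ be the complex linear span of the functions
\[
s^j\quad\text{and}\quad(s-\alpha)^{-j-1/2},\qquad j=0,1,2,\dots,\quad\alpha\in\C\setminus(0,\infty).
\]
This space is invariant under rescaling of $s$. So the conditions below on $W=W_a$ do not depend on the pair.

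\begin{proposition}
\label{prop:generic}
If $RF_0\neq0$, then $W\in\cP$. If $YF_0\neq0$, then $sW\in\cP$.
\end{proposition}

\begin{proof}
\emph{Reduction to a plane.}
Restrict $x$ and $u$ to a real two-plane, fix $y_0$ and $\eta$, and put $y=y_0+\tau\eta$. Then $F_0$ becomes a polynomial $f(x,u,\tau)$, and $D$ becomes $u\cdot\partial_x+\partial_\tau$. Let $\ell=x_1u_2-x_2u_1$, so that $\beta=\ell^2$. Let $\partial_\theta$ generate the simultaneous rotation of $x$ and $u$. Since $Df=0$,
\begin{equation}
\label{eq:planar}
Yf=-\partial_\tau f,\qquad Rf=\ell\,\partial_\theta f .
\end{equation}
These restrictions cover the real phase space. So if $RF_0\neq0$ or $YF_0\neq0$, the same is true for one of them.

Put $\cK=\C(h,\ell)$. We call a function \emph{exact} if it has the form $D(g/Q)$, where $0\neq Q\in\C[h,\ell]$, and $g$ is a polynomial in $(u,\tau)$ with coefficients smooth in $x\neq0$. We write $\equiv$ for equality modulo exact functions. Polynomials are exact, because $D$ is locally nilpotent on them and $D\tau=1$. By Lemma~\ref{lem:pair}, $f$ belongs to
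\[
\mathcal A=\{\varphi\in\cK[x,u,\tau]:\ D\varphi=0,\ W'\delta\varphi\equiv0\}.
\]
This set is stable under $\partial_\tau$ and under projection onto Fourier modes in $\theta$. It is also a vector space over $\cK$. Indeed, $\delta\ell=0$ and $\delta h=Ds$, so $W'(\delta\kappa)\varphi=D(\kappa_hW\varphi)$ for $\kappa\in\cK$.

Put $\omega=u_1+\rmi u_2$ and $\vartheta=\rho-h\tau$. Both are killed by $D$. The rotation invariants in $\cK[x,u,\tau]$ form the ring $\cK[\rho,\tau]=\cK[\vartheta,\tau]$, and $1/\omega=(u_1-\rmi u_2)/h$. Hence the $k$-th Fourier mode of $f$ lies in $\omega^k\cK[\vartheta]$. From $\delta\omega=\omega(\rho-\rmi\ell)/h$, $\delta\vartheta=s-2\rho\tau$ and $2\rho W'=DW$ we get
\begin{equation}
\label{eq:modes}
W'\delta(\omega^k)\equiv-\frac{\rmi k\ell}{h}\,\omega^kW',\qquad
W'\delta(\omega^k\vartheta)\equiv\omega^k(sW)'-\frac{\rmi k\ell}{h}\,\omega^k\vartheta W' .
\end{equation}
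If the $k$-th mode is non-zero, repeated differentiation in $\tau$ gives $\omega^k\in\mathcal A$. Then $kW'$ is exact. If this mode depends on $\tau$, we also get $\omega^k\vartheta\in\mathcal A$, and then $(sW)'$ is exact.

Thus $Rf\neq0$ makes $W'$ exact, and $Yf\neq0$ makes $(sW)'$ exact. It remains to prove that an exact smooth function $\psi(s)$ is the derivative of an element of $\cP$.

\emph{Exact functions of $s$.}
Let $\psi=D(g/Q)$. By averaging we make $g$ rotation invariant. The function $\partial_\tau g$ is killed by $D$, so it is a polynomial; this is Lemma~\ref{lem:D}, with $\tau$ as a third coordinate, after homogenising in the velocities. Hence $\partial_\tau g\in\cK[\vartheta]$. Subtracting an element of $\cK[\vartheta]$ from $g/Q$, we remove the dependence on $\tau$. After a rescaling of $u$ we may assume that $Q(1,\ell)\neq0$.

Now $g$ is a polynomial in $\rho$ and $\ell$ with coefficients smooth in $s$. On the level $h=1$ we have $\rho^2=s-\beta$. The part of $g/Q$ which is odd in $\rho$ and even in $\ell$ therefore has the form $\rho\,\gamma(s,\beta)$. Here $\gamma$ is rational in $\beta$, with a denominator independent of $s$ and a numerator smooth in $s$. It satisfies
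\begin{equation}
\label{eq:ode}
\mathcal L\gamma:=2(s-\beta)\,\partial_s\gamma+\gamma=\psi(s).
\end{equation}
This holds for $0<\beta<s$, and hence identically in $\beta$.

Suppose that $\gamma$ has a pole of order $j+1$ at $\beta=\alpha$. Its leading coefficient solves the homogeneous equation with $\beta=\alpha$, so it is a multiple of $(s-\alpha)^{-1/2}$. It is smooth, so $\alpha\notin(0,\infty)$. Let $\gamma_{\alpha,j}$ be the principal part of $(\beta-\alpha)^{-j-1}(s-\beta)^{-1/2}$ at $\beta=\alpha$. Since $\mathcal L$ kills the whole Laurent series,
\[
\mathcal L\gamma_{\alpha,j}=-2\,\partial_s\operatorname*{Res}_{\beta=\alpha}\gamma_{\alpha,j}
=\mathrm{const}\cdot(s-\alpha)^{-j-3/2}.
\]
Subtracting multiples of the functions $\gamma_{\alpha,j}$, we remove all poles of $\gamma$. This changes $\psi$ by the derivative of an element of $\cP$.

We are left with a polynomial $\gamma=\sum_{l=0}^p\gamma_l(s)\beta^l$. Equation \eqref{eq:ode} gives $\gamma_p'=0$ and $2\gamma_{l-1}'=2s\gamma_l'+\gamma_l$ for $l\geq1$. So all $\gamma_l$ are polynomials, and so is the remaining part of $\psi$.
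\end{proof}

\subsection{Special impact parameter}

The potentials which escape Proposition~\ref{prop:generic} are algebraic. Each finite branch point $s=\alpha$ determines a special value $\beta/h=\alpha$, at which it merges with the singular point of \eqref{eq:ode}. The obstructions found below have poles at this value.

\begin{proposition}
\label{prop:special}
Assume that $sW$ is not a polynomial. Then, for every pair, $RF_0=0$, and $YF_0$ vanishes on the complex hypersurface $\beta=0$.
\end{proposition}

\begin{proof}
If neither $W$ nor $sW$ belongs to $\cP$, we apply Proposition~\ref{prop:generic}. Otherwise one of the following cases occurs, the same for all pairs:
\begin{enumerate}
\item[(i)] $W$ has a finite branch point $\alpha\neq0$;
\item[(ii)] $W=\text{polynomial}+\sum_{j=0}^pc_js^{-j-1/2}$, with $p\geq1$ and $c_p\neq0$;
\item[(iii)] $W=\text{polynomial}+c_0s^{-1/2}$, with $c_0\neq0$;
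\item[(iv)] $W=\text{polynomial}+c/s+\sum_{j=0}^pc_js^{-j-3/2}$, with $c\,c_p\neq0$.
\end{enumerate}
In the last three cases we put $\alpha=0$.

\emph{The odd part of $F_1$.}
The potential $V$ continues analytically along all paths in $E\otimes\C$ which avoid finitely many hypersurfaces $s_b=\mathrm{const}$. By Lemma~\ref{lem:D}, so do $F_1$ and $F_2$. We continue them into a small ball centred at a smooth point of $\Gamma=\{s=\alpha\}$ which lies on no other of these hypersurfaces.

Let $M$ denote continuation once around $\Gamma$. We call $\varphi$ even if $M\varphi=\varphi$, and odd if $M\varphi=-\varphi$. Let $w(s)$ be the odd part of $W$. It is unbounded at $\alpha$. The function $V-w$ is even, and it is holomorphic in the ball except in case (iv).

The difference $F_1-M^2F_1$ is killed by $D$, so it is a polynomial. Hence
\[
G=\tfrac12(F_1-MF_1)-\tfrac14(F_1-M^2F_1)
\]
is odd. It is a polynomial in $v$, and $DG=\{w,F_0\}$. In cases (i)--(iii), $D(F_1-G)$ is holomorphic in the ball. Then so is $F_1-G$.

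Consider lines which cross $\Gamma$ transversally, that is, with $\rho\neq0$. Near the crossing we integrate term by term in half-integer powers of $s-\alpha$, and obtain an odd function
\[
S(s,h,\beta)=\int\frac{w(s)\,\rmd s}{2\rho},\qquad\rho=\sqrt{hs-\beta},\qquad DS=w .
\]
The difference $G-\{S,F_0\}$ is odd and is constant along these lines. So it vanishes, and
\begin{equation}
\label{eq:G}
G=\{S,F_0\}=\frac{w}{2\rho}\{s,F_0\}-2S_h\,YF_0-2S_\beta\,RF_0 .
\end{equation}

\emph{Cases (i) and (ii).}
The right-hand side of \eqref{eq:v2}, including the term with $\hbar$, is the sum of $\{w,G\}$, a holomorphic function and an odd function. For even $\varphi$, let $\langle\varphi\rangle=\oint\varphi\,\rmd t$ be the integral along the line, over a small loop around the crossing time. Integrating \eqref{eq:v2} over this loop taken twice, we get
\[
K:=M^2F_2-F_2=2\langle\{w,\{S,F_0\}\}\rangle .
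\]
As $DK=0$, the function $K$ is a polynomial. We have the identities
\begin{align*}
\{w,\{S,F_0\}\}+\{S,\{w,F_0\}\}&=D\{S,\{S,F_0\}\},\\
\{w,\{S,F_0\}\}-\{S,\{w,F_0\}\}&=\{\{w,S\},F_0\}.
\end{align*}
The first right-hand side is the derivative of an even function, so its integral vanishes. The free flow is symplectic and preserves $F_0$. Therefore
\begin{equation}
\label{eq:K}
K=\{\Phi,F_0\},\qquad\Phi=\langle\{w,S\}\rangle .
\end{equation}
Now $\{w,S\}=2w'\,\delta S=2S_h\,Dw$. Integration by parts gives
\[
\Phi=\frac12\oint\frac{s\,w(s)^2\,\rmd s}{(hs-\beta)^{3/2}}
=\pi\rmi\sum_{l=0}^{l_0}e_l\binom{-3/2}{l}h^l\,(\alpha h-\beta)^{-l-3/2},
\]
where $\sum_{l=0}^{l_0}e_l(s-\alpha)^{-l-1}$ is the principal part of $sw^2$, and $e_{l_0}\neq0$. Here $l_0\geq0$ in case (i), and $l_0=2p-1\geq1$ in case (ii). Looking at the highest pole at $\beta=\alpha h$, we see that $\Phi_h\neq0$ and $\Phi_\beta\neq0$ in both cases.

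We claim that $K=0$. By \eqref{eq:K}, the polynomial $K$ is a rational function times $\sqrt{\alpha h-\beta}$. This proves the claim unless $\alpha h-\beta$ is a square. Setting $x=0$, and then $x=(1,0,\dots,0)$, we see that it is a square only for $\alpha=0$ and $d=2$.

In that case we carry out the continuation inside a small polydisc around a real configuration in which only the pair $a$ collides. There $\Gamma$ has two components $x_1\pm\rmi x_2=0$, with commuting monodromies $M_\pm$. The real loop around the collision gives $M_+M_-^{-1}$, and it fixes $F_2$. So both components give the same polynomial $K$. But the values of $\rho$ at the two crossings are $\rmi\ell$ and $-\rmi\ell$. The two functions $\Phi$ are thus opposite, and $K=-K$. The claim follows.

We have obtained $\Phi_hYF_0+\Phi_\beta RF_0=0$. By \eqref{eq:planar}, the $k$-th Fourier mode $f_k$ of any planar restriction satisfies
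\[
\Phi_h\,\partial_\tau f_k=\rmi k\ell\,\Phi_\beta f_k .
\]
Since $f_k$ is a polynomial in $\tau$, we get $f_k=0$ for $k\neq0$, and $\partial_\tau f_0=0$. Hence $RF_0=YF_0=0$.

\emph{Case (iii).}
Here $sW\notin\cP$, so $Y_bF_0=0$ for all pairs $b$. Moreover,
\[
S_\beta=-\frac{c_0\sqrt s}{2\beta\rho}.
\]
Since $\rho G$ is a polynomial in $v$, formula \eqref{eq:G} shows that $\beta$ divides $RF_0$ in $\C(q)[v]$. The coefficients of $\beta$ as a polynomial in $v$ have no common factor. So $\beta$ divides $RF_0$ in $\C[q,v]$.

The fields $Y_b$ span the space $\fn$ of all fields $(Bv)\cdot\partial_q$, where $B$ is a symmetric operator on $\cN$. Thus $\fn$ kills $F_0$. Choose a pair $b\neq a$ with $\xi_a\cdot\xi_b\neq0$. The commutators $[Y_b,Z]$ and $[Y_b,[Y_b,\delta]]$ belong to $\fn$. Also $Y_bh=0$ and $Y_b^2\rho=0$. It follows that
\[
RF_0=\rho\,ZF_0-h\,\delta F_0
\]
has degree at most one along the orbits of $Y_b$. Along a generic orbit $\beta$ has degree two, with leading coefficient $(\xi_a\cdot\xi_b)^2|u_b\wedge u_a|^2$. The divisibility therefore forces $RF_0=0$.

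\emph{Case (iv).}
Here $W\notin\cP$, so $RF_0=0$. Put $\chi=\rho/\sqrt{hs}$, so that $\chi^2=1-\beta/(hs)$. One checks by differentiation that
\[
S=\sum_{j=0}^pc_j\,\frac{h^{j+1/2}}{\beta^{j+1}}\int_0^\chi(1-t^2)^j\,\rmd t .
\]
All terms of \eqref{eq:G} are rational in $v$, so this identity holds for all $v$. At a generic point of $\beta=0$ we have $h\rho\neq0$, $\chi=\pm1$ and $\chi_h=0$. Hence $\beta^{p+1}S_h$ has a non-zero limit there. The functions $G$ and $w\{s,F_0\}/\rho$ remain finite. So $YF_0$ vanishes on $\beta=0$.
\end{proof}

\subsection{Joining the pairs}

For $\zeta=(\xi,\xi')\in\cN\oplus\cN$ and a phase point $z=(q,v)$, put $z(\zeta)=q(\xi)+v(\xi')$. The quadratic functions $z(\zeta)\cdot z(\zeta')$, which we denote by $\zeta\zeta'$, span the Lie algebra
\[
\fsp=\fsp(2\nu,\R),\qquad\dim\fsp=2\nu^2+\nu .
\]
For $A\in\fsp$ we write $Af=\{f,A\}$. The fields $D$, $Y_a$, $Z_a$ and $\delta_a$ are of this form, and so are the infinitesimal rotations of $\cN$.

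A phase point consists of $d$ vectors of the symplectic space $\cN\oplus\cN$. The components of $L$ are their symplectic products. By the first fundamental theorem of invariant theory \cite{Weyl}, these components generate the polynomial invariants of $\fsp$. By Witt's theorem, a generic orbit is open in a level set of $L$.

\begin{proposition}
\label{prop:join}
Let $f\in\C[q,v]$ satisfy $Df=0$ and $R_af=0$ for all pairs $a$.
\begin{enumerate}
\item[(a)] There are rational functions $\kappa_1,\kappa_2$ such that
\begin{equation}
\label{eq:kappa}
Af=\kappa_1\,AT+\kappa_2\,AJ\qquad\text{for all }A\in\fsp .
\end{equation}
In particular, $f$ is algebraic over $\C(T,J,L)$.
\item[(b)] If moreover $Y_af$ vanishes on $\beta_a=0$ for some $a$, then $f\in\C[T,L]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A rank estimate.}
The functions $\beta_a=s_ah_a-\rho_a^2$ are polynomials on $\fsp^*$. Let $\mathfrak L$ be the Lie algebra which they generate under the Poisson bracket. A phase point $z$ determines a point of $\fsp^*$. The differentials of the elements of $\mathfrak L$ at that point form a subspace $\fa(z)\subset\fsp$. If $\varphi$ commutes with all $\beta_a$, then
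\begin{equation}
\label{eq:ann}
(A\varphi)(z)=0\qquad\text{for }A\in\fa(z).
\end{equation}
We claim that $\fa(z)$ has codimension at most three for generic $z$. It is enough to find one such point $z_0$.

Choose $n$ points $(X_i,P_i)\in\R^2$, no three of them collinear, with $(X_1,P_1)=(0,0)$. Choose unit vectors $e,e'\in\R^d$ which are neither parallel nor orthogonal. Up to the passage to the barycentric frame, define $z_0$ by
\[
(q_i,v_i)=(X_ie,P_ie)\quad(i<n),\qquad(q_n,v_n)=(X_ne',P_ne').
\]
Consider the map which sends $A\in\fa(z_0)$ to the value of its Hamiltonian field at $z_0$. We estimate its kernel $\fa_0$ and its image.

The kernel is a Lie subalgebra of $\fsp$. Indeed, if the differentials of $\varphi,\psi\in\mathfrak L$ belong to $\fa_0$, then the terms with second derivatives in $\rmd\{\varphi,\psi\}$ vanish, and $\rmd\{\varphi,\psi\}=[\rmd\varphi,\rmd\psi]$.

Let $\mathcal S$ consist of the pair $1n$ and all pairs among the first $n-1$ bodies. For $a\in\mathcal S$ the vectors $x_a,u_a$ are parallel at $z_0$. A direct calculation gives
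\[
\rmd\beta_a=\zeta_a^2,\qquad
\zeta_a=\bigl(P(\xi_a)\,\xi_a,\,-X(\xi_a)\,\xi_a\bigr),\qquad z_0(\zeta_a)=0 .
\]
So $\zeta_a^2\in\fa_0$. For $a\neq b$, the symplectic product of $\zeta_a$ and $\zeta_b$ is non-zero exactly when the two pairs have a body in common. This makes $\mathcal S$ a connected graph. For adjacent $a,b$, the bracket $[\zeta_a^2,\zeta_b^2]$ is a non-zero multiple of $\zeta_a\zeta_b$. If $c$ is adjacent to $b$ but not to $a$, then $[\zeta_a\zeta_b,\zeta_c^2]$ is a non-zero multiple of $\zeta_a\zeta_c$. By induction on the distance in the graph, $\fa_0$ contains all products $\zeta_a\zeta_b$.

The vectors $\xi_a$ of the pairs among the first $n-1$ bodies span a hyperplane $\cN'\subset\cN$. The corresponding $\zeta_a$ span the space $\{(BP,-BX):B\in\Sym^2\cN'\}$, where $X$ and $P$ are projected to $\cN'$. This space has dimension $2\nu-3$, and it does not contain $\zeta_{1n}$. Therefore
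\[
\dim\fa_0\geq\dim\Sym^2\R^{2\nu-2}=(\nu-1)(2\nu-1).
\]

The image of our map is the value at $z_0$ of the Lie algebra generated by the fields $R_a$. For a Lie algebra of real analytic vector fields, the dimension of its value is constant along the trajectories of its fields \cite{Nagano}. The $R_a$ are tangent to the set of states lying in the plane of $e$ and $e'$. We identify this set with $\C^\nu\times\C^\nu$. On it $R_a=\ell_aK_a$, where $\ell_a=x_a\wedge u_a$, and $K_a=\rmi\,\xi_a\xi_a^T\in\mathfrak u(\nu)$ acts on both $q$ and $v$.

At $z_0$, for $1<j<n$, the number $\ell_{jn}$ is a non-zero multiple of $(X_nP_j-X_jP_n)\,e\wedge e'$. So it does not vanish. In general,
\[
K_b\ell_a=(\xi_a\cdot\xi_b)(x_a\cdot u_b-x_b\cdot u_a).
\]
Thus at $z_0$ the number $K_{2n}\ell_{1n}$ is a non-zero multiple of $(X_nP_2-X_2P_n)\,e\cdot e'$, and it does not vanish either. The flow of $R_{2n}$ therefore takes $z_0$ to a point where $\ell_{jn}\neq0$ for all $j<n$.

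Near this point we may replace the generators $R_{jn}$ by $K_{jn}$. The vectors $\xi_{jn}$ form a basis of $\cN$, and no two of them are orthogonal. For two such vectors, $[K_a,K_b]$ gives the skew part of $\xi_a\xi_b^T$, and $[K_a,[K_a,K_b]]$ gives $\rmi$ times its symmetric part, modulo $K_a$. So the $K_{jn}$ generate $\mathfrak u(\nu)$. The vectors $q,v\in\C^\nu$ are independent over $\C$, because $X_nP_2\neq X_2P_n$. Their unitary orbit has dimension $\nu^2-(\nu-2)^2=4\nu-4$. Altogether,
\[
\dim\fa(z_0)\geq(\nu-1)(2\nu-1)+4\nu-4=\dim\fsp-3 .
\]

\emph{Part (a).}
Property \eqref{eq:ann} holds for $f$, $|q|^2$, $q\cdot v$ and $T$. At a generic point the last three functions define independent functionals on $\fsp$. To see this, note that $T$ gives a non-zero functional which vanishes on all $Y_a$. The other two take the values $2\rho_a$ and $h_a$ on $Y_a$, and these two families of numbers are not proportional.

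So the functional $A\mapsto Af$ is a linear combination of those three. The condition $Df=0$ reduces it to the form \eqref{eq:kappa}. The coefficients $\kappa_1,\kappa_2$ are unique, and hence rational.

\emph{Part (b).}
The group $\mathrm{SO}(\cN)$ preserves $T$ and $J$. By \eqref{eq:kappa} it preserves $f$, and by uniqueness it preserves $\kappa_2$. We have $Y_af=\kappa_2Y_aJ$, where
\[
Y_aJ=2\rho\,|\eta|^2-2h\,(y\cdot\eta).
\]
This does not vanish identically on any component of $\beta_a=0$, since the set $\rho=h=0$ has codimension two. So $\kappa_2$ vanishes on $\beta_a=0$. It then vanishes on the hypersurfaces $|q(\xi)\wedge v(\xi)|^2=0$ for all unit $\xi\in\cN$. There are infinitely many of them, so $\kappa_2=0$.

We now have $(Af)(A'T)=(A'f)(AT)$ for all $A,A'\in\fsp$. This linear condition on $f$ is invariant under the flow of $v\cdot\partial_v-q\cdot\partial_q\in\fsp$. So we may assume that $f$ is an eigenfunction of this field, with an integer eigenvalue $l$. Then $\kappa_1=lf/(2T)$, and $f^2T^{-l}$ is a rational invariant of $\fsp$.

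The symplectic group is connected and has no non-trivial characters. Hence every irreducible factor of the numerator or denominator of a rational invariant is itself invariant. The polynomial $T$ is irreducible and not invariant. So $T$ divides $f^2$ exactly $l$ times. Thus $l$ is even and non-negative, and $f/T^{l/2}$ is a polynomial invariant, that is, a polynomial in $L$.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), Propositions~\ref{prop:special} and \ref{prop:join} give $F_0=\varphi(T,L)$. The polynomial $\varphi$ can be chosen with all terms of degree $N$ in $v$. Then $F-\varphi(H,L)$ is a polynomial integral of lower degree, and we conclude by induction. For an operator, we subtract $\varphi(\widehat H,\widehat L)$, with any ordering of the factors. This lowers the order, and the same induction applies.

In case (b) we have $W\notin\cP$, so $R_aF_0=0$ for all pairs by Proposition~\ref{prop:generic}. Let $r_L$ be the generic rank of $\rmd L$. By Proposition~\ref{prop:join}(a), all leading forms lie in a subalgebra of $\C[q,v]$ of transcendence degree at most $r_L+2$. A leading form of degree $N$ in $v$ has total degree at most $2N$. By Lemma~\ref{lem:growth}, the polynomial integrals of degree at most $N$ form a space of dimension $O(N^{r_L+2})$. Monomials in functionally independent integrals are linearly independent. So there are at most $r_L+2$ functionally independent polynomial integrals, while $H$ and $L$ supply $r_L+1$.

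It remains to show that this bound, valid in both cases, excludes integrability. Suppose that the system is integrable. Take a generic point of the open set where the $d\nu$ commuting integrals are independent. Their differentials span a Lagrangian subspace. By the bound, it meets the span of $\rmd L$ in dimension at least $d\nu-2$.

On the other hand, the six functions $s_a,\rho_a$ with $a\in\{12,13,23\}$ commute with $L$. We have $\{s_a,s_b\}=0$ and $\{s_a,\rho_b\}=\frac12\nabla s_a\cdot\nabla s_b$. The last matrix is invertible when the three bodies are not collinear. So the six differentials span a symplectic subspace, and $\rmd L$ lies in its symplectic complement, of dimension $2d\nu-6$. An isotropic subspace of this complement has dimension at most $d\nu-3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hooke}]
Sufficiency was shown in Section~\ref{sec:examples}. Suppose that the system is integrable. By Theorem~\ref{thm:main}, $U$ is a polynomial in $r^2$. Assume that its highest term is $cr^k/k$ with $k\geq4$, and put
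\[
V_k=\frac ck\sum_{i<j}m_im_j|q_i-q_j|^k .
\]

We first pass to the weight-homogeneous limit, by a form of Ziglin's lemma \cite{Ziglin}. By Lemma~\ref{lem:D} and descending induction on the degree in $v$, all polynomial integrals belong to $\C[q,v]$. Give $q$ the weight $2$ and $v$ the weight $k$. Consider the algebra generated by $H$ and the commuting integrals. Its elements of weight at most $N$ form a space whose dimension grows at least like $N^{d\nu}$. Their parts of highest weight span an algebra with the same growth. This algebra is Poisson commutative and contains $T+V_k$. By Lemma~\ref{lem:growth} it has $d\nu$ independent elements. So $T+V_k$ is integrable.

Let body $n$ be the lightest, and put $m=\sum m_i$ and $\mu=m_n/m\in(0,1/3]$. Let $q^*$ be a configuration in which the first $n-1$ bodies coincide and $e=q_1-q_n$ is a unit vector. This is a regular point of $V_k$, and $\nabla V_k(q^*)=cm\,q^*$.

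Displace the first $n-1$ bodies by vectors $\zeta_i$ with $\sum_{i<n}m_i\zeta_i=0$. Their mutual forces vanish to first order, because $k\geq4$. The Hessian $V_k''(q^*)$ acts on such displacements by
\[
\zeta_i\longmapsto c\,m_n\bigl(\zeta_i+(k-2)(e\cdot\zeta_i)\,e\bigr).
\]
Hence both $\mu$ and $(k-1)\mu$ are eigenvalues of $(cm)^{-1}V_k''(q^*)$.

The only number in the interval $(0,3/8)$ allowed by Theorem~\ref{thm:MR} is $7/72$, for $k=4$. So $k=4$ and $\mu=7/72$. But then $3\mu=7/24$ lies in the same interval and is not allowed. This contradiction shows that $U=a+br^2$.
\end{proof}

\section{Applications}
\label{sec:appl}

The assumption of Theorem~\ref{thm:main}(a) can be checked at sight. It holds for the Lennard-Jones, Morse, Yukawa, Manev, logarithmic and softened gravitational potentials,
\[
r^{-12}-r^{-6},\quad e^{-2r}-2e^{-r},\quad\frac{e^{-r}}r,\quad
\frac1r+\frac{c}{r^2},\quad\log r,\quad\frac1{\sqrt{r^2+\varepsilon^2}},
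\]
and for every non-zero smooth potential of finite range. For any masses, any $n\geq3$ and any $d\geq2$, these systems have only the classical polynomial integrals.

The same conclusion holds for $U=r^k$ with any real $k\notin\{-2,0,2,4,\dots\}$. For $k=-2$, part (b) shows that every polynomial integral is functionally dependent on $H$, $L$ and Jacobi's integral. In particular, the interactions $r^{-2}$, $r^{-2}+r^2$ and $\sinh^{-2}r$, which are integrable for identical particles on a line, are not integrable in any higher dimension.

Finally, take $d=3$, $U=1/r$, and let $g_{ij}$ be the products of non-zero charges. Then $\widehat H$ is the spinless Coulomb Hamiltonian of an atom or a molecule with finite nuclear masses. For two particles it commutes with the Runge--Lenz operator. For three or more particles, for instance for helium, every scalar differential operator which commutes with it is a polynomial in $\widehat H$ and $\widehat L$.

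\section{Remarks and comments}
\label{sec:remarks}

Some restriction on the dependence of integrals on the momenta is unavoidable in a theorem about all potentials. For repulsive forces the bodies scatter, and their asymptotic velocities are first integrals. We have not treated integrals that are rational or algebraic in the momenta. For Newton's law itself, the classical results \cite{Bruns,Painleve,JT1} cover that wider class.

The proofs of Propositions~\ref{prop:generic} and \ref{prop:join} do not use the fact that all pairs obey the same law. So the conclusion of Theorem~\ref{thm:main}(a) also holds for unrelated potentials $W_a$, provided that none of the functions $W_a$ and $sW_a$ belongs to $\cP$. Lennard-Jones mixtures are an example.

The examples of Section~\ref{sec:examples} show that the assumption on $r^2U(r)$ cannot simply be dropped. When $U$ is a polynomial in $r^2$, Theorem~\ref{thm:hooke} decides integrability for $g_{ij}=m_im_j$. It does not list isolated additional integrals, such as the one found for three bodies with a quartic potential.

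\section{Discussion and conclusions}
\label{sec:disc}

For three or more bodies in dimension at least two, with gravitational couplings or identical particles, Hooke's law is the only smooth central force that is integrable with integrals polynomial in the momenta. Outside an explicit family of Laurent polynomials, there is no new conservation law of this kind at all, classical or quantum.

The method of \cite{PSM} lets a parameter of the particular solution vary, and intersects the resulting conditions. Our argument does something similar with an unknown potential. The decisive point is equation \eqref{eq:ode}. Its solution has to be rational in the parameter, and this alone turns a smooth potential into an algebraic one. After that, obstructions in the complex domain become available.

\appendix
\section{Two auxiliary lemmas}
\label{app}

The first lemma is the standard prolongation of the Killing equation in flat space. Below, $G$ and $\sigma$ are homogeneous polynomials in $v$ of degrees $j$ and $j+1$, respectively. Their coefficients are smooth on a connected open set, and $\nabla$ is the derivative in $q$.

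\begin{lemma}
\label{lem:D}
There are homogeneous differential operators $\Lambda$ and $\cC$ in $q$, with constant coefficients, which have the following properties.
\begin{enumerate}
\item[(a)] $\nabla^{j+1}G=\Lambda(DG)$. Moreover, $\Lambda\sigma=0$ if and only if $\nabla^j\sigma=0$.
\item[(b)] The equation $\nabla^{j+1}G=\Lambda\sigma$ is locally solvable if and only if $\cC\sigma=0$. In that case its local solutions continue along all paths.
\end{enumerate}
Consequently, if $DG=0$, then $G$ is a polynomial of degree at most $j$ in $q$. If $DG$ is a polynomial, so is $G$. If $DG$ continues holomorphically along a complex path, so does $G$.
\end{lemma}

\begin{proof}
The operators $v\cdot\partial_q$ and $q\cdot\partial_v$ generate a representation of $\mathfrak{sl}_2$ on the homogeneous polynomials of degree $2j+1$ in $(q,v)$. In a finite-dimensional representation, the raising operator maps the weight space $-1$ bijectively onto the weight space $1$. So $D$ is a bijection from bidegree $(j+1,j)$ to bidegree $(j,j+1)$. Applying its inverse to the Taylor coefficients at each point, we obtain $\Lambda$ and part (a).

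Let $\cC\sigma$ be the difference between $\nabla\Lambda\sigma$ and its symmetrisation in the $j+2$ position indices. Local solvability follows by repeated use of the Poincar\'e lemma. Two local solutions differ by a polynomial, so solutions continue along paths. The same argument works for holomorphic functions. The remaining statements follow from (a) and (b).
\end{proof}

\begin{lemma}
\label{lem:growth}
Let $\mathcal B$ be a subalgebra of transcendence degree $r$ of a complex polynomial ring. Then the elements of $\mathcal B$ of degree at most $N$ form a space of dimension $O(N^r)$.
\end{lemma}

\begin{proof}
Choose independent $b_1,\dots,b_r\in\mathcal B$, and an affine subspace of dimension $r$ on which they remain independent. A non-zero $b\in\mathcal B$ satisfies a polynomial equation over $\C[b_1,\dots,b_r]$ with a non-zero constant term. So $b$ does not vanish identically on this subspace. Thus restriction embeds $\mathcal B$ into a polynomial ring in $r$ variables without increasing degrees.
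\end{proof}

\end{document}
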